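\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Cs}{C$^*$-}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\fA}{\mathfrak A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\e}{\varepsilon}
\newcommand{\bS}{\mathbf\Sigma}
\newcommand{\bP}{\mathbf\Pi}
\DeclareMathOperator{\Cu}{Cu}
\DeclareMathOperator{\Ell}{Ell}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
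\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\rc}{rc}
\DeclareMathOperator{\id}{id}

\title{Automatic Borel computability of \Cs algebra invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every invariant of separable \Cs algebras which preserves inductive limits, with values in countable structures, metric structures or abstract Cuntz semigroups, is Borel computable on algebras and on $*$-homomorphisms. On algebras it is of Baire class one, and this is optimal. If such an invariant classifies a Borel class of algebras, then the classification can be inverted by Borel maps. For the Elliott invariant we prove more: the unital classifiable algebras form a $G_\delta$ set, they can be built continuously from presentations of their invariants, and every class of them has the same Borel rank as its class of invariants.
\end{abstract}

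\maketitle

\section{Introduction}

Elliott's program seeks to replace \Cs algebras by invariants that are easier to handle. Say that a functor $F$ \emph{classifies} a class $\cC$ of separable \Cs algebras if, for $A,B\in\cC$, each isomorphism $F(A)\to F(B)$ is induced by an isomorphism $A\to B$. A theorem of this kind raises two questions.

\begin{quote}
How hard is it to compute $F(A)$ from $A$? How hard is it to go back, from an invariant to an algebra, and from an isomorphism of invariants to an isomorphism of algebras?
\end{quote}

Farah, Toms and T\"ornquist \cite[Theorem 1.1]{FTT13} addressed the first question by showing that seven invariants, among them the Elliott invariant and the Cuntz semigroup, are given by Borel maps. Each invariant needed its own argument, and later work has also proceeded one functor at a time. Kania \cite{Kania} computed $K_0$ by a map of Baire class two and found the exact complexity of several ranks. Shiner \cite{Shiner} showed that the maximal tensor product, the full free product and Cuntz's functor $q$ are Borel on objects and morphisms. An effective computation of $K_0$ is given in \cite{EGMM}.

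In this paper an \emph{invariant} is any functor from separable \Cs algebras, or from the unital ones, to countable structures, separable metric structures or countably based abstract Cuntz semigroups. It is \emph{continuous} if it preserves the limits of inductive sequences with surjective connecting maps. No definability is assumed. The parameter spaces used in the following statements are described in Section~\ref{S.prelim}.

\begin{theorem}\label{T.main}
Every continuous invariant is Borel computable, both on algebras and on $*$-homomorphisms. On algebras it is computed by a map of Baire class one.
\end{theorem}

This covers the Elliott invariant and the Cuntz semigroup, the two main cases of \cite{FTT13}. It also covers total $K$-theory, the homotopy groups of the unitary group, and functors such as $A\otimes_{\max}D$ and $\Cu(A\otimes_{\max}D)$ for a fixed separable $D$. The proof uses the softening of relations from Blackadar's shape theory \cite{Bl}. For metric invariants, continuity is equivalent to the form of computability that the proof produces (Theorem~\ref{T.equiv}). Preservation of limits with \emph{injective} connecting maps does not even imply Borel computability (Proposition~\ref{P.inj}).

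We can now give the optimal bound for each of the seven invariants of \cite{FTT13}.

\begin{theorem}\label{T.exact}
On the space of unital separable \Cs algebras, the least Baire class of a map computing the invariant is
\begin{enumerate}[\rm(i)]
\item one for the Elliott invariant and the Cuntz semigroup;
\item two for the radius of comparison;
\item two for the real and stable rank, the nuclear dimension and $\cZ$-stability;
\item $\omega$ for the first-order theory.
\end{enumerate}
\end{theorem}

Part (iii) follows from Kania's work and is included to complete the list.

We turn to the second question. A Borel reduction of one isomorphism relation to another need not have a Borel inverse. Inverses are known to exist when the target relation is Borel \cite{KM}, and for full and faithful functors between suitable groupoids \cite{Chen}. The Elliott invariant satisfies neither hypothesis. Nevertheless, classification theorems can always be inverted.

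\begin{theorem}\label{T.inverse}
Suppose that a continuous invariant $F$ classifies an isomorphism-closed Borel class $\cC$. Then:
\begin{enumerate}[\rm(i)]
\item the structures isomorphic to $F(A)$ for some $A\in\cC$ form a Borel set;
\item a Borel map assigns to each such structure $M$ an algebra $A\in\cC$ and an isomorphism $F(A)\to M$;
\item a Borel map assigns to $A,B\in\cC$ and an isomorphism $\theta\colon F(A)\to F(B)$ an isomorphism $\varphi\colon A\to B$ with $F(\varphi)=\theta$.
\end{enumerate}
\end{theorem}

Call a \Cs algebra \emph{classifiable} if it is unital, separable, simple, nuclear and $\cZ$-stable and satisfies the UCT. For these algebras the passage to the invariant changes no complexity at all. A \emph{presentation} of an Elliott invariant is a list of the relations, such as equations in $K$-theory and upper bounds on norms of affine functions, that hold for some sequence of generators.

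\begin{theorem}\label{T.elliott}
\leavevmode
\begin{enumerate}[\rm(i)]
\item The classifiable algebras form a complete $G_\delta$ set. The unital nuclear algebras satisfying the UCT also form a $G_\delta$ set.
\item A continuous map assigns to each presentation of the Elliott invariant of a classifiable algebra a classifiable algebra with that invariant.
\item A Borel map lifts isomorphisms between Elliott invariants of classifiable algebras to isomorphisms of the algebras.
\item Let $1\le\xi<\omega_1$. An isomorphism-closed class of classifiable algebras is $\bS^0_\xi$ among the classifiable algebras if and only if the presentations of its invariants form a $\bS^0_\xi$ set among the presentations in {\rm(ii)}.
\end{enumerate}
\end{theorem}

The sets in (i) were known to be analytic \cite{PST,Shiner}. A Borel construction of simple AI algebras with prescribed trace simplex appears in \cite{FTT14}. Pi, Szachniewicz and Tartarotti \cite{PST} transfer infinitary equivalence between classifiable algebras and their invariants, at the cost of an unspecified increase in ordinal rank. Part (iv) is a counterpart for the Borel hierarchy with no increase.

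Section~\ref{S.prelim} fixes the parameter spaces. Theorems~\ref{T.main}, \ref{T.inverse} and \ref{T.elliott} are proved in Sections~\ref{S.cont}, \ref{S.inverse} and \ref{S.elliott}, respectively. Section~\ref{S.other} treats the radius of comparison and the theory, and completes the proof of Theorem~\ref{T.exact}.

\section{Preliminaries}\label{S.prelim}

We work either with all separable \Cs algebras and all $*$-homomorphisms, or with the nonzero unital ones and unital $*$-homomorphisms. A map is of \emph{Baire class $\xi$} if preimages of open sets are $\bS^0_{\xi+1}$. Our reference for descriptive set theory is \cite{Kec}.

\subsection{The space $\Xi$}
Let $\fA$ be the countable set of $*$-polynomials over $\Q(i)$ in variables $X_0,X_1,\dots$, with constant terms allowed only in the unital case. A sequence of contractions $(x_k)$ generating a \Cs algebra has the \emph{code} $p(f)=\|f(x_0,x_1,\dots)\|$, $f\in\fA$. The codes form a compact metrizable space $\Xi$ under pointwise convergence. We write $\Xi_u$ when we specifically mean the unital case. The algebra coded by $p$ is $A_p$, and we identify $f\in\fA$ with its image in $A_p$.

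Up to rescaling the generators this is the seminorm parameterization of \cite{FTT14}, so there are Borel translations to and from the space $\Gamma$ used in \cite{FTT13}. Kania uses unitary generators. Continuous functional calculus writes a contraction as a combination of four unitaries, so there are continuous translations between his space and $\Xi_u$ in both directions. His complexity computations therefore apply to $\Xi_u$.

A $*$-homomorphism $\varphi\colon A_p\to A_q$ is coded by $p$, $q$ and the numbers $\|\varphi(f)-g\|$ for $f,g\in\fA$. This makes the set $\Hom$ of triples $(p,\varphi,q)$ a standard Borel space.

The \emph{upper topology} on $\Xi$ is generated by the sets $\{p(f)<c\}$. On $\Hom$ it is generated by the sets $\{p(f)<c\}$, $\{q(f)<c\}$ and $\{\|\varphi(f)-g\|<c\}$. Upper-open sets are open in $\Xi$ and Borel in $\Hom$. We use the upper topologies only where we say so.

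\subsection{Spaces of metric structures}\label{ss.metric}
Fix a countable many-sorted signature in which each sort has a distinguished constant and each symbol has a Lipschitz constant. A \emph{metric structure} interprets the sorts as complete separable metric spaces of diameter at most $1$. It interprets the symbols as functions and $[0,1]$-valued predicates with the given Lipschitz constants. The metrics count as predicates. A \emph{morphism} commutes with the functions and does not increase the predicates.

A structure $M$ with compatible morphisms from a sequence $M_0\to M_1\to\cdots$ is its limit exactly when the union of the images is dense and
\[
\alpha(\bar x_\infty)=\inf_{n\ge m}\alpha(\bar x_n)
\]
for every atomic formula $\alpha$ and tuple $\bar x$ in $M_m$. Here $\bar x_n$ and $\bar x_\infty$ are the images of $\bar x$ in $M_n$ and $M$.

Countable structures are included by using discrete metrics and the values $0$ for true and $1$ for false. \Cs algebras are included by taking their balls as sorts, with truncated metrics.

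Choose a sequence in each sort so that together they generate a dense substructure. The values of all atomic formulas at these generators form a \emph{code} $y$, which determines the structure $M_y$. The codes form a closed subset $Y$ of a countable power of $[0,1]$. For groups this gives the usual space of marked groups. A morphism $\theta\colon M_y\to M_{y'}$ is coded by $y$, $y'$ and the distances $d(\theta(u),w)$, where $u,w$ are terms of the same sort.

A \emph{presentation} of $y$ is a sequence that lists, with repetitions allowed, exactly the pairs $(\alpha,c)$ with $c\in\Q$ and $y(\alpha)<c$. Presentations carry the product of the discrete topologies.

The Elliott invariant $\Ell(A)$ of a unital algebra is the following metric structure. It has discrete sorts for the groups $K_0(A)$ and $K_1(A)$, a predicate for $K_0(A)^+$ and a constant for $[1]$. Its third sort is the rational vector space $\Aff T(A)$, with the constant $1$ and the metric $\min(1,\|v-w\|)$. This space is zero if $T(A)=\emptyset$. Finally it has the pairing $\rho\colon K_0(A)\to\Aff T(A)$.

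This functor is continuous. Indeed, ordered $K$-theory preserves inductive limits, and for surjective connecting maps the trace space of the limit is the decreasing intersection of the compact trace spaces of the terms. One passes from our codes to the parameters of \cite{FTT13} by choosing least representatives in the discrete sorts and taking the state space of the third sort. This translation and its reverse are Borel; compare \cite{PST}.

\subsection{A space of Cuntz semigroups}
We refer to \cite{CEI,APT} for the category $\mathbf{Cu}$ and the compact containment relation $\ll$. A subset $D$ of $S\in\mathbf{Cu}$ is \emph{sup-dense} if every element of $S$ is the supremum of a $\ll$-increasing sequence from $D$. We consider only \emph{countably based} semigroups, those with a countable sup-dense subset. The limit $S$ of a sequence $(S_n)$ in $\mathbf{Cu}$ has the following standard properties.
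\begin{enumerate}
\item[(L1)] Every element of $S$ is the supremum of an increasing sequence from the union of the images of the $S_n$.
\item[(L2)] If $x',x,y\in S_m$, $x'\ll x$ and $x_\infty\le y_\infty$, then $x'_n\le y_n$ for some $n\ge m$.
\end{enumerate}

Let $W$ be the free abelian monoid on countably many generators. A \emph{code} is a transitive relation $\prec$ on $W$ such that
\begin{itemize}
\item $0\prec w$ for all $w$;
\item if $u_1,u_2\prec w$, then $u_1,u_2\prec v\prec w$ for some $v$;
\item if $u\prec v$ and $u'\prec v'$, then $u+u'\prec v+v'$;
\item if $u\prec v+v'$, then $u\prec w+w'$ for some $w\prec v$ and $w'\prec v'$.
\end{itemize}
The codes form a $G_\delta$ subset of $2^{W\times W}$, again denoted by $Y$.

A \emph{round ideal} is a nonempty subset of $W$ that is downward closed and upward directed for $\prec$. Order the round ideals by inclusion and put
\[
I+J=\{u:u\prec v+w\text{ for some }v\in I,\ w\in J\}.
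\]
This gives a semigroup $M_\prec\in\mathbf{Cu}$ in which the ideals $\hat w=\{u:u\prec w\}$ form a sup-dense submonoid; see \cite[\S3.1]{APT} and \cite{Kei}. We have $\hat u\ll\hat w$ if and only if $\hat u\subseteq\hat v$ for some $v\prec w$. Hence this submonoid with its relations $\le$ and $\ll$, which is the parameter used in \cite{FTT13}, is a Borel function of $\prec$. A morphism $\theta$ is coded by its domain, its codomain and the ideals $\theta(\hat u)$, $u\in W$.

\subsection{Computable invariants}
For both kinds of target, only countable quantifiers are needed to say that given data code a morphism or an isomorphism, and to describe composites and inverses. Thus morphisms and isomorphisms form standard Borel spaces, and composition and inversion are Borel.

\begin{definition}
An invariant $F$ is \emph{Borel computable} if there are a Borel map $p\mapsto y_p$ from $\Xi$ to $Y$ and isomorphisms $F(A_p)\cong M_{y_p}$ under which $(p,\varphi,q)\mapsto F(\varphi)$ is a Borel map on $\Hom$.
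\end{definition}

\section{Continuous invariants}\label{S.cont}

In this section we prove Theorem~\ref{T.main} and examine its hypothesis. The point is that a continuous invariant is determined by its values on one fixed countable diagram of \Cs algebras.

\subsection{Finite sets of relations}
A \emph{condition} is a finite set $s\subseteq\fA\times\Q_{>0}$ for which the upper-open set
\[
U_s=\{p\in\Xi:p(f)<c\text{ for all }(f,c)\in s\}
\]
is nonempty. Let $C_s$ be the universal \Cs algebra (unital, in the unital case) generated by contractions $X_k$ subject to $\|f\|\le c$ for $(f,c)\in s$. There are canonical surjections $C_s\to C_t$ for $s\subseteq t$, and $C_s\to A_p$ for $p\in U_s$. The set $S_p=\{s:p\in U_s\}$ is countable and directed by inclusion.

\begin{lemma}\label{L.limit}
If $(s_n)$ is an increasing cofinal sequence in $S_p$, then $A_p=\varinjlim C_{s_n}$.
\end{lemma}

\begin{proof}
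The norm of $f\in\fA$ in $C_{s_n}$ is at least $p(f)$. If $c>p(f)$ is rational, then $(f,c)\in s_n$ for large $n$, and this norm is at most $c$.
\end{proof}

Let $F$ be an invariant and $x\in F(C_s)$. We write $x_t$ for the image of $x$ in $F(C_t)$ when $t\supseteq s$, and $x(p)$ for its image in $F(A_p)$ when $p\in U_s$.

The next lemma reduces morphisms to objects. Given $(p,\varphi,q)\in\Hom$, let $r=r(p,\varphi,q)$ be the code of the generating sequence
\[
\varphi(X_0),\ X_0,\ \varphi(X_1),\ X_1,\ \dots
\]
of $A_q$, and identify $A_r$ with $A_q$. For $i=0,1$, the substitution $\sigma_i(X_k)=X_{2k+i}$ takes a condition $s$ to a condition $\sigma_is$ and induces $\sigma_i\colon C_s\to C_{\sigma_is}$.

\begin{lemma}\label{L.joint}
The map $(p,\varphi,q)\mapsto r$ is continuous for the upper topologies, and hence Borel. If $x\in F(C_s)$, $x'\in F(C_{s'})$, $p\in U_s$ and $q\in U_{s'}$, then $r\in U_{\sigma_0s}\cap U_{\sigma_1s'}$ and
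\[
F(\varphi)(x(p))=(F(\sigma_0)x)(r),\qquad x'(q)=(F(\sigma_1)x')(r).
\]
\end{lemma}

\begin{proof}
We have $r(\sigma_0f)=\|\varphi(f)\|\le p(f)$ and $r(\sigma_1f)=q(f)$, so $r$ lies in the two sets. The composites $C_s\to A_p\to A_q$ and $C_s\to C_{\sigma_0s}\to A_r$ agree on the generators. Applying $F$ gives the first identity, and the second is obtained in the same way.

For continuity, fix $f\in\fA$. There is a constant $K$, depending only on $f$, such that
\[
|r(f)-q(f(g_0,X_0,g_1,X_1,\dots))|\le K\delta
\]
whenever $\delta\le1$ and $g_k\in\fA$ satisfy $\|\varphi(X_k)-g_k\|<\delta$ for the finitely many relevant $k$. If $r(f)<c$, choose such $\delta$ and $g_k$ with $2K\delta<c-r(f)$. The inequalities $\|\varphi(X_k)-g_k\|<\delta$ and $q(f(g_0,X_0,\dots))<c-K\delta$ then define an upper-open neighbourhood on which $r(f)<c$.
\end{proof}

\subsection{Metric invariants}
Let $F$ take values in metric structures. A \emph{section} is a function $x$, defined on an upper-open subset of $\Xi$, with $x(p)$ in a fixed sort of $F(A_p)$.

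\begin{theorem}\label{T.equiv}
The invariant $F$ is continuous if and only if there is a countable family of sections with the following two properties.
\begin{enumerate}[\rm(a)]
\item For each $p$, the values of the sections defined at $p$ are dense in $F(A_p)$.
\item For sections in the family and atomic formulas $\alpha$, the functions
\[
p\mapsto\alpha(x^1(p),\dots,x^k(p))\quad\text{and}\quad (p,\varphi,q)\mapsto d\bigl(F(\varphi)(x(p)),x'(q)\bigr)
\]
are upper semicontinuous on their domains, for the upper topologies.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $F$ is continuous. Choose a countable dense set $D_s\subseteq F(C_s)$ for each condition $s$, and use the sections $p\mapsto x(p)$ on $U_s$, for $x\in D_s$. By Lemma~\ref{L.limit} they satisfy (a). Moreover, for any $x^j\in F(C_{s_j})$ and $p\in\bigcap_jU_{s_j}$,
\begin{equation}\label{E.inf}
\alpha(x^1(p),\dots,x^k(p))=\inf\Bigl\{\alpha(x^1_t,\dots,x^k_t):t\supseteq\bigcup_js_j,\ p\in U_t\Bigr\}.
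\end{equation}
The numbers $\alpha(x^1_t,\dots,x^k_t)$ do not depend on $p$. So the set on which the left side is less than $c$ is a union of sets $U_t$. This proves the first half of (b), and Lemma~\ref{L.joint} reduces the second half to \eqref{E.inf}.

Conversely, suppose that the sections exist. Every inductive sequence with surjective connecting maps has the form $(A_{p_n})$, where $p_0\ge p_1\ge\cdots$, and its limit is $A_p$ for $p=\inf p_n$. Let $\pi_n\colon A_{p_n}\to A_p$ and $\pi_{m,n}\colon A_{p_m}\to A_{p_n}$ be the quotient maps. As $n\to\infty$,
\[
(p_n,\pi_n,p)\to(p,\id,p),\qquad (p_m,\pi_{m,n},p_n)\to(p_m,\pi_m,p).
\]
By (b), the first convergence gives $F(\pi_n)(x(p_n))\to x(p)$ for each section $x$ of the family defined at $p$. Thus the images of the $F(A_{p_n})$ have dense union.

Let $\bar z$ be a tuple of values of these sections at $p_m$, let $\alpha$ be atomic, and let $\e>0$. Choose sections $\bar x$ with $\bar x(p)$ at distance less than $\e$ from $F(\pi_m)\bar z$. For large $n$, property (b) shows that $\bar x(p_n)$ is within $\e$ of $F(\pi_{m,n})\bar z$, and that $\alpha(\bar x(p_n))<\alpha(\bar x(p))+\e$. Since $\alpha$ is Lipschitz and $\e$ is arbitrary,
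\[
\inf_n\alpha(F(\pi_{m,n})\bar z)\le\alpha(F(\pi_m)\bar z).
\]
The reverse inequality is automatic, and equality extends to all tuples by density. Hence $F(A_p)=\varinjlim F(A_{p_n})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.main} for metric invariants]
Index the variables of each sort by the pairs $(s,x)$ with $x\in D_s$ of that sort. At $p$, interpret $(s,x)$ as $x(p)$ if $p\in U_s$, and as the distinguished constant otherwise. These elements are dense in $F(A_p)$, so they give a code $y_p$ and an isomorphism $M_{y_p}\cong F(A_p)$.

An atomic formula $\alpha$ involves finitely many variables $(s,x)$. The corresponding sets $U_s$ cut $\Xi$ into finitely many locally closed pieces. On each piece, $y_p(\alpha)$ is given by a formula \eqref{E.inf} and is upper semicontinuous. The preimage of an open interval under $p\mapsto y_p(\alpha)$ is therefore $F_\sigma$. It follows that $p\mapsto y_p$ is of Baire class one.

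Similarly, on each piece of such a partition a given term has the value $x(p)$, for a fixed element $x$ of some $F(C_s)$. By Lemma~\ref{L.joint} and \eqref{E.inf}, every coordinate $d(F(\varphi)(u),w)$ of the code of $F(\varphi)$ is a Borel function on $\Hom$.
\end{proof}

We record a variant for later use.

\begin{lemma}\label{L.present}
Let $F$ be a continuous metric invariant and $h\colon2^\N\to\Xi$ a continuous map. There is a continuous map $\Theta$ on $2^\N$ such that $\Theta(z)$ is a presentation of a code for $F(A_{h(z)})$.
\end{lemma}

\begin{proof}
Use a variable for each triple $(s,x,K)$, where $x\in D_s$ and $K\subseteq h^{-1}(U_s)$ is clopen. Interpret it as $x(h(z))$ for $z\in K$, and as the distinguished constant otherwise. The pieces are now clopen, so each atomic formula $\alpha$ is upper semicontinuous on all of $2^\N$. Index the entries of $\Theta(z)$ by triples $(n,\alpha,c)$. Let the entry be $(\alpha,c)$ if $\alpha<c$ on the whole cylinder determined by $z{\restriction}n$, and $(\alpha,2)$ otherwise.
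\end{proof}

\subsection{Invariants with values in $\mathbf{Cu}$}\label{ss.cu}

\begin{proof}[Proof of Theorem~\ref{T.main} for $\mathbf{Cu}$-valued invariants]
By recursion on $|s|$, choose countable sup-dense submonoids $D_s\subseteq F(C_s)$ such that the connecting maps take $D_s$ into $D_t$ for $s\subseteq t$. Index the generators of $W$ by the pairs $(s,x)$ with $x\in D_s$.

Fix $p$. Interpret $(s,x)$ as $x$ if $p\in U_s$, and as $0$ otherwise. Each $w\in W$ then has a value $w_t\in D_t$ for all large $t\in S_p$, and a value $w(p)\in F(A_p)$. Put
\[
u\prec_pw\iff u_t\ll w_t\text{ for some }t\in S_p\text{ at which both are defined.}
\]
Sup-density of the $D_t$ and the axioms of $\mathbf{Cu}$ show that $\prec_p$ is a code. For fixed $u,w$, the set $\{p:u\prec_pw\}$ is relatively open in each of finitely many locally closed pieces of $\Xi$. So $p\mapsto{\prec_p}$ is of Baire class one.

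We claim that the additive map $I\mapsto\sup_{w\in I}w(p)$ is an isomorphism $M_{\prec_p}\to F(A_p)$. Lemma~\ref{L.limit} makes (L1) and (L2) available. Suppose that $\sup_{w\in I}w(p)\le\sup_{w\in J}w(p)$, and let $u\in I$. Choose $u\prec_pu'\prec_pu''$ in $I$. Since $u'(p)\ll u''(p)$, we have $u'(p)\le w(p)$ for some $w\in J$. By (L2), $u_t\le w_t$ for large $t$. Choosing $w'\in J$ with $w\prec_pw'$, we get $u\prec_pw'$ and so $u\in J$. Thus the map is an order embedding. Its range is closed under increasing suprema, and it contains every $x(p)$ by sup-density. By (L1) it is onto. Note that it sends $\hat w$ to $w(p)$.

It remains to treat morphisms. For fixed $x,y\in F(C_s)$, the set of $r\in U_s$ with $x(r)\le y(r)$ is Borel, since by (L2) this inequality is equivalent to
\[
(\forall x'\in D_s)\ \bigl[x'\ll x\Rightarrow(\exists t\supseteq s)(r\in U_t\text{ and }x'_t\le y_t)\bigr].
\]
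Now $w$ belongs to the round ideal $F(\varphi)(\hat u)$ if and only if $w'(q)\le F(\varphi)(u(p))$ for some $w'$ with $w\prec_qw'$. By Lemma~\ref{L.joint}, on each of finitely many Borel pieces of $\Hom$ this last inequality has the form $x(r)\le y(r)$ for fixed $x,y$. Hence the code of $F(\varphi)$ is Borel in $(p,\varphi,q)$.
\end{proof}

\begin{remark}
The same proofs apply to continuous functors of finitely many variables, with tuples of conditions in place of conditions. This includes the maximal tensor product and the full free product, which were treated in \cite{Shiner}.
\end{remark}

\subsection{Injective limits}
The following example uses property (T) in the way familiar from the Junge--Pisier theorem; see \cite[Chapter 13]{BO}.

\begin{prop}\label{P.inj}
There is a metric invariant which preserves limits with injective connecting maps and is not Borel computable.
\end{prop}

\begin{proof}
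Let $g_1=1,g_2,\dots,g_n$ generate $\mathrm{SL}_3(\Z)$, and let $\pi_k$, $k\in\N$, be inequivalent finite-dimensional irreducible unitary representations. The norm of $\frac1n\sum_i\pi_k(g_i)\otimes\bar\pi_l(g_i)$ is $1$ if $k=l$. By property (T), it is at most $1-\e$ if $k\ne l$, for a fixed $\e>0$.

Fix a family of $2^{\aleph_0}$ subsets of $\N$, none contained in another. For a nonempty subfamily $\cX$, let $F_\cX(A)$ be the \Cs algebra $A$ with the additional predicate
\[
R_\cX(a_1,\dots,a_n)=\inf_{X\in\cX}\ \sup_{l\notin X}\ \Bigl\|\frac1n\sum_ia_i\otimes\bar\pi_l(g_i)\Bigr\|
\]
on its unit ball. This Lipschitz predicate is not increased by $*$-homomorphisms and is preserved by embeddings. So $F_\cX$ is an invariant that preserves injective limits.

For $X$ in the fixed family, the value of $R_\cX$ at $a_i=\bigoplus_{k\in X}\pi_k(g_i)$ is less than $1$ exactly when $X\in\cX$. Hence the predicates $R_\cX$ are distinct. A natural automorphism of the identity functor is trivial on commutative algebras, as one sees by composing with characters, and therefore on all algebras. So the $2^{2^{\aleph_0}}$ functors $F_\cX$ are pairwise non-isomorphic. There are only $2^{\aleph_0}$ Borel computable invariants up to natural isomorphism.
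\end{proof}

\section{Inverting a classification}\label{S.inverse}

To prove Theorem~\ref{T.inverse} we need a Polish group action that implements every isomorphism between suitably coded algebras. Isomorphism of separable \Cs algebras was first reduced to a group action in \cite{EFPRTT}. We use a different action, modelled on Nielsen transformations of free groups.

Let $C$ be the full group \Cs algebra of the free group on $u_0,u_1,\dots$. We identify its proper closed ideals $I$ with the codes in $\Xi_u$ whose generators are unitaries. The Polish group $\Aut(C)$ acts continuously on this closed set. Each $g\in\Aut(C)$ induces an isomorphism $g_I\colon C/I\to C/g(I)$, whose code is a Borel function of $(g,I)$.

\begin{lemma}\label{L.action}
There is an $\Aut(C)$-invariant Borel set $\cG$ of ideals such that:
\begin{enumerate}[\rm(a)]
\item if $I,J\in\cG$, every isomorphism $C/I\to C/J$ is $g_I$ for some $g$ with $g(I)=J$;
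\item a Borel map assigns to each $p\in\Xi_u$ an ideal $I\in\cG$ and an isomorphism $A_p\to C/I$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a unital separable $A$, the unital $*$-homomorphisms $\pi\colon C\to A$ form the Polish space $U(A)^\N$. The group $\Aut(C)$ acts on it continuously by $g\cdot\pi=\pi\circ g^{-1}$. Call $\pi$ \emph{rich} if both $(\pi(u_{2n}))$ and $(\pi(u_{2n+1}))$ are dense in $U(A)$. Rich homomorphisms are surjective and form a dense $G_\delta$ set.

We claim that they lie in a single orbit. Let $\pi$ and $\pi'$ be rich, and let $C_0\subseteq C$ be generated by the $u_{2n}$. Then $\pi(C_0)=A$. Every unitary of $A$ has the form $\pi(u_{2k})e^{ih}$ with $h$ self-adjoint, so it lifts to a unitary of $C_0$. Let $w_n\in C_0$ be a unitary lift of $\pi(u_{2n+1})^*\pi'(u_{2n+1})$. The assignment
\[
u_{2n}\mapsto u_{2n},\qquad u_{2n+1}\mapsto u_{2n+1}w_n
\]
defines an automorphism of $C$. Composing $\pi$ with it gives a rich homomorphism which agrees with $\pi'$ on the odd generators. Repeating the argument with the parities exchanged gives $\pi'$.

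The unitary parts of those $f\in\fA$ with $p(f^*f-1)<1/2$ and $p(ff^*-1)<1/2$ form a dense sequence in $U(A_p)$, chosen in a Borel way. Therefore the set $\cG_0$ of ideals $I$ whose quotient map $\pi_I$ is rich is Borel, and (b) holds with $I\in\cG_0$. Let $\cG$ be the saturation of $\cG_0$ under $\Aut(C)$.

If $I,J\in\cG_0$ and $\varphi\colon C/I\to C/J$ is an isomorphism, the claim gives $g$ with $\varphi\circ\pi_I=\pi_J\circ g$. This proves (a) for $\cG_0$, and hence for $\cG$.

Finally, let $I\in\cG$. The orbit of $\pi_I$ contains the rich homomorphisms onto $C/I$, so it is comeagre. By Effros's theorem \cite[\S3.2]{Gao}, the map $g\mapsto\pi_I\circ g^{-1}$ is open onto this orbit. Thus $\pi_I\circ g^{-1}$, whose kernel is $g(I)$, is rich for comeagre many $g$. It follows that
\[
\cG=\{I:g(I)\in\cG_0\text{ for comeagre many }g\},
\]
which is Borel by \cite[16.1]{Kec}.
\end{proof}

We use two facts about a Borel action of a Polish group on a standard Borel space $P$ whose orbits are the fibres of a Borel map to a standard Borel space. First, some Borel set meets each orbit exactly once; this is Burgess's theorem \cite{Bu}, see also \cite[\S5.4]{Gao}. Second, since the orbit equivalence relation is Borel, the closed set $\{g:g\cdot a=b\}$ is a Borel function of $(a,b)\in P^2$ \cite[Theorem 7.1.2]{BK}. One can therefore choose an element of this set in a Borel way whenever it is nonempty.

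\begin{proof}[Proof of Theorem~\ref{T.inverse}]
Consider first the unital case. Use Theorem~\ref{T.main} to identify $F(A_p)$ with $M_{y_p}$. Let $P$ be the standard Borel space of triples $(I,\theta,y)$ such that $I\in\cG$, $C/I\in\cC$, $y\in Y$ and $\theta\colon F(C/I)\to M_y$ is an isomorphism. Since $F$ is Borel on morphisms,
\[
g\cdot(I,\theta,y)=\bigl(g(I),\ \theta\circ F(g_I)^{-1},\ y\bigr)
\]
is a Borel action of $\Aut(C)$ on $P$.

Let $(I,\theta,y)$ and $(J,\theta',y)$ be in $P$. As $F$ classifies $\cC$, the isomorphism $(\theta')^{-1}\circ\theta$ lifts to an isomorphism $C/I\to C/J$. By Lemma~\ref{L.action}(a) the lift is some $g_I$, and this $g$ carries the first triple to the second. Thus the orbits are exactly the fibres of the projection $P\to Y$.

Take a Borel set that meets each orbit once. The projection is injective on it, and by Lemma~\ref{L.action}(b) its image is the set in (i). By the Lusin--Souslin theorem, the image and the inverse map are Borel. This proves (i) and (ii).

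For (iii), Lemma~\ref{L.action}(b) lets us assume that $A=C/I$ and $B=C/J$ with $I,J\in\cG$. Choose in a Borel way an element $g$ carrying $(I,\theta,y_J)$ to $(J,\id,y_J)$. Then $F(g_I)=\theta$.

In the non-unital case, replace $I$ throughout by a pair $(I,\chi)$, where $I\in\cG$ and $\chi$ is a character of $C$ vanishing on $I$. The pair codes the algebra $(\ker\chi)/I$, with generators $(u_n-\chi(u_n))/2$. Isomorphisms of algebras correspond to isomorphisms of their unitizations that respect these characters, so the same argument applies.
\end{proof}

\section{The Elliott invariant}\label{S.elliott}

In this section we prove Theorem~\ref{T.elliott}. From now on $\cC\subseteq\Xi_u$ is the set of codes of classifiable algebras.

\subsection{The classification theorem}
Call $E=(G_0,u,G_1,V,\rho)$ \emph{admissible} if $G_0$ and $G_1$ are countable abelian groups, $u\in G_0$, $V=\Aff\Delta$ for a possibly empty metrizable Choquet simplex $\Delta$, and $\rho\colon G_0\to V$ is a homomorphism with $\rho(u)=1$. We view $E$ as a structure as in \S\ref{ss.metric}, with
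\[
G_0^+=\{0\}\cup\{g:\rho(g)\text{ is strictly positive on }\Delta\}.
\]
We need the following form of the classification theorem.

\begin{theorem}\label{T.class}
Up to isomorphism, the Elliott invariants of classifiable algebras are exactly the admissible structures. If $A$ and $B$ are classifiable, then every morphism $\Ell(A)\to\Ell(B)$ is induced by a unital $*$-homomorphism, and every isomorphism is induced by an isomorphism.
\end{theorem}

For the range see \cite{El,Ro}. The lifting statements are in \cite{CGSTW}; see also \cite{GLN,EGLN,TWW,CETWW}, and \cite{Ro,Gabe} for the Kirchberg--Phillips theory needed when $B$ is purely infinite. Our morphisms are the usual ones, because a unital linear map between spaces of affine functions is positive exactly when it is contractive.

\subsection{A continuous inverse}
Let $\cE$ be the space of presentations of codes of admissible structures, and let $E_\eta$ be the structure presented by $\eta\in\cE$.

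\begin{prop}\label{P.inverse}
There is a continuous map $\Lambda\colon\cE\to\cC$ with $\Ell(A_{\Lambda(\eta)})\cong E_\eta$ for all $\eta$.
\end{prop}

We shall write $E_\eta$ as a limit of structures from a countable list. A \emph{block} is an admissible structure $B=(H_0,u,H_1,\R^m,\rho_B)$, with $m\ge0$, such that
\begin{itemize}
\item $H_0$ and $H_1$ are finitely generated;
\item $\rho_B(H_0)\subseteq\Q^m$;
\item if $m>0$, then $\ker\rho_B$ is the torsion subgroup of $H_0$.
\end{itemize}
A morphism of blocks is \emph{rational} if its linear part has a rational matrix. We fix one copy of each finitely generated abelian group, so that there are only countably many blocks and rational morphisms.

No finite part of a presentation need confirm an equation in $V$. We therefore replace $V$ by a formal cover. For $E_\eta=(G_0,u,G_1,V,\rho)$ put
\[
Q=\begin{cases}(G_0\otimes\Q)\oplus\Q^{(\N)}&\text{if }V\ne0,\\ 0&\text{if }V=0.\end{cases}
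\]
Let $\kappa\colon G_0\to Q$ be the natural map. Let $\nu\colon Q\to V$ be the rational linear map that satisfies $\nu\kappa=\rho$ and sends the $k$th basis vector of $\Q^{(\N)}$ to the $k$th generator of sort $V$. Its range is dense. Put
\[
Q^+=\{0\}\cup\{v:\nu(v)\text{ is strictly positive}\}.
\]
If $V\neq0$, then $Q$ is a countable dimension group with order unit $\kappa(u)$. Indeed, it is torsion-free and has the strict order from a homomorphism with dense range in the affine functions on a Choquet simplex \cite{EHS}.

Elements of $G_0$ and $G_1$ are named by terms. Elements of $Q$ are named by expressions $g\otimes\lambda+w$, where $g$ is a term, $\lambda\in\Q$ and $w\in\Q^{(\N)}$. The countable set of names does not depend on $\eta$.

\begin{lemma}\label{L.open}
An equation between two names holds on an open subset of $\cE$. So does the statement that a given name denotes an element of $Q^+$.
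\end{lemma}

\begin{proof}
Every strict upper bound on an atomic formula defines an open subset of $\cE$. This covers equations in $G_0$ and $G_1$, and also the statement $V=0$, which says $d(0,1)<1$. An equation in $G_0\otimes\Q$ is a countable disjunction of equations in $G_0$, so equations in $Q$ are open too. Finally, $\nu(v)$ is strictly positive if and only if $d(1,\lambda\nu(v))<1$ for some rational $\lambda>0$.
\end{proof}

An \emph{approximation} $(B,\theta)$ to $E_\eta$ consists of a block $B$, homomorphisms $\theta\colon H_i\to G_i$ with $\theta(u)=u$, and a positive linear map $\theta\colon\Q^m\to Q$ with $\theta\rho_B=\kappa\theta$. By the \emph{elements} of $B$ we mean those of $H_0$, $H_1$ and $\Q^m$.

\begin{lemma}\label{L.extend}
Let $(B,\theta)$ be an approximation. Let $\Phi$ be a finite subset of $G_0\sqcup G_1\sqcup Q$, let $N$ be a finite set of elements of $B$ killed by $\theta$, and let $P\subseteq\Q^m$ be finite with $\theta(P)\subseteq Q^+$. Then there are an approximation $(B',\theta')$ and a rational morphism $\iota\colon B\to B'$ such that
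\[
\theta'\iota=\theta,\qquad \Phi\subseteq\operatorname{ran}\theta',\qquad \iota(N)=0,\qquad \iota(P)\ge0.
\]
\end{lemma}

\begin{proof}
Let $H_i'\subseteq G_i$ be generated by $\theta(H_i)$ and $\Phi\cap G_i$. On the groups, let $\iota$ be $\theta$ and let $\theta'$ be the inclusion. If $V=0$, take $m'=0$.

Suppose that $V\ne0$. By the Effros--Handelman--Shen theorem \cite{EHS}, after tensoring with $\Q$ and rescaling coordinates, $(Q,\kappa(u))$ is the limit of a sequence $(\Q^{k_j},1)$ with positive unital connecting maps. For large $j$, the map $\kappa|_{H_0'}$ lifts to a homomorphism $\rho'\colon H_0'\to\Q^{k_j}$, and $\theta|_{\Q^m}$ lifts to a positive map $\iota\colon\Q^m\to\Q^{k_j}$. Let $\theta'\colon\Q^{k_j}\to Q$ be the canonical map.

We further need $\rho'(u)=1$, $\iota\rho_B=\rho'\iota$, and the requirements on $\Phi$, $N$ and $P$. These concern finitely many elements, equations and inequalities, and they hold in the limit. So they hold after increasing $j$. Since $\rho'$ lifts $\kappa|_{H_0'}$, its kernel is the torsion subgroup of $H_0'$. Thus $B'=(H_0',u,H_1',\R^{k_j},\rho')$ is a block as required.
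\end{proof}

\begin{proof}[Proof of Proposition~\ref{P.inverse}]
Say that $\eta{\restriction}l$ \emph{certifies} a statement if the statement holds for every member of $\cE$ with this initial segment. We specify the maps $\theta$ by giving names for the images of finitely many generators. There are then countably many candidates $(B',\theta',\iota)$. Finitely generated abelian groups are finitely presented, so by Lemma~\ref{L.open} it is an open condition on $\eta$ that a given candidate satisfy the conclusion of Lemma~\ref{L.extend}. Fix enumerations of the names, of the elements of each block, and of the pairs consisting of a natural number and a candidate.

We construct approximations $(B_n,\theta_n)$ and rational morphisms $\iota_n\colon B_n\to B_{n+1}$. Start with the block $(\Z,1,0,\R,\rho)$ and its canonical maps. At step $n$, let $\Phi$ be given by the first $n$ names. Consider the first $n$ elements $b$ of each $B_k$, $k\le n$. Put the image of $b$ in $B_n$ into $N$ if $\eta{\restriction}n$ certifies $\theta_k(b)=0$, and into $P$ if it certifies $\theta_k(b)\in Q^+$. Now take the first pair of a number $l$ and a candidate for which $\eta{\restriction}l$ certifies the conclusion of Lemma~\ref{L.extend}. Such a pair exists, by that lemma and openness. Its candidate is $(B_{n+1},\theta_{n+1},\iota_n)$. By induction, the outcome of each step is a locally constant function of $\eta$.

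Every element of $G_0$, $G_1$ and $Q$ is eventually in the range of $\theta_n$. By Lemma~\ref{L.open}, an element killed by $\theta_k$ is eventually killed by the connecting maps, and an element sent into $Q^+$ eventually becomes positive. So the groups of $\varinjlim B_n$ are $G_0$ and $G_1$. The maps $\nu\theta_n$ are positive and unital, hence contractive, and their ranges have dense union in $V$. If $\|\nu\theta_k(v)\|<c$ with $c$ rational, then $\theta_k(c1\pm v)\in Q^+$, so the image of $v$ in some later block has norm at most $c$. Similarly, an element of $G_0$ with strictly positive pairing comes from such an element of some block. Therefore $\varinjlim B_n\cong E_\eta$.

Using Theorem~\ref{T.class}, fix once and for all a classifiable algebra $D_B$ with $\Ell(D_B)=B$ for each block $B$, and a generating sequence of contractions in it. Fix also a unital $*$-homomorphism inducing each rational morphism. These maps are injective, by simplicity. Let $A=\varinjlim D_{B_n}$ along the chosen lifts of the $\iota_n$. Simplicity, nuclearity, $\cZ$-stability and the UCT pass to this limit, so $A$ is classifiable. As $\Ell$ preserves all unital inductive limits, $\Ell(A)\cong\varinjlim B_n\cong E_\eta$.

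Let $\Lambda(\eta)$ be the code of $A$ whose generator with index $\langle n,k\rangle$ is the image of the $k$th generator of $D_{B_n}$. Since the connecting maps are isometric, the norm of each polynomial is determined by finitely many steps of the construction. Hence $\Lambda$ is continuous.
\end{proof}

\subsection{The UCT}
We reduce the UCT to the case of Kirchberg algebras by a continuous version of a construction of Kumjian.

\begin{lemma}\label{L.kumjian}
There is a continuous map $p\mapsto p'$ from $\Xi_u$ to $\Xi_u$ such that, if $A_p$ is nuclear, then $A_{p'}$ is a Kirchberg algebra that is $KK$-equivalent to $A_p$.
\end{lemma}

\begin{proof}
The algebras $A_p$ form a separable unital continuous field over the compact space $\Xi_u$. By \cite[Th\'eor\`eme 3.3]{Blan} there are faithful states $\omega_p$ on $A_p$ such that $p\mapsto\omega_p(f)$ is continuous for all $f\in\fA$. Let $T_p$ be the universal \Cs algebra generated by a unital copy of $A_p$ and elements $s_0,s_1,\dots$ with
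\[
s_i^*as_j=\delta_{ij}\omega_p(a)1\qquad(a\in A_p).
\]
This is the Toeplitz--Pimsner algebra of the correspondence $H\otimes A_p$, where $H$ carries the infinite multiple of the GNS representation of $\omega_p$. That representation is faithful and its range contains no nonzero compact operator. Hence $T_p$ is simple and purely infinite \cite{Ku}. It is $KK$-equivalent to $A_p$ \cite{Pim}, and it is nuclear if $A_p$ is \cite[Theorem 4.6.25]{BO}.

Let $p'$ be the code of $X_0,s_0,X_1,s_1,\dots$ in $T_p$. Suppose that $p_k\to p$, and let $q$ be a cluster point of $(p_k')$. The generators of $A_q$ satisfy the defining relations of $T_p$, so $A_q$ is a nonzero quotient of $T_p$. By simplicity, $q=p'$. Since $\Xi_u$ is compact, $p_k'\to p'$.
\end{proof}

\begin{lemma}\label{L.kirchberg}
There is a $G_\delta$ set $\mathcal K\subseteq\Xi_u$ such that a Kirchberg algebra $A_q$ satisfies the UCT if and only if $q\in\mathcal K$.
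\end{lemma}

\begin{proof}
Let $\mathcal D$ be the class of unital UCT Kirchberg algebras with finitely generated $K$-groups. For a finite $\Phi\subseteq\fA$ and a rational $\e>0$, let $O(\Phi,\e)$ be the set of $q$ for which some $D\in\mathcal D$ embeds unitally in $A_q$ with every element of $\Phi$ at distance less than $\e$ from the image.

This set is open. Indeed, if $q_k\to q\in O(\Phi,\e)$, then $f\mapsto(f)_k$ embeds $A_q$ in $\prod A_{q_k}/\bigoplus A_{q_k}$. The algebras in $\mathcal D$ are weakly semiprojective \cite{Sp}, so the resulting map from $D$ lifts to $\prod A_{q_k}$. For large $k$, its components witness $q_k\in O(\Phi,\e)$.

Let $\mathcal K$ be the intersection of the sets $O(\Phi,\e)$. Every unital UCT Kirchberg algebra is a unital inductive limit of members of $\mathcal D$ \cite[Proposition 8.4.13]{Ro}, so its codes lie in $\mathcal K$. Conversely, a separable nuclear algebra that is locally approximated by UCT subalgebras satisfies the UCT \cite[Theorem 1.1]{Da}.
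\end{proof}

\subsection{Borel ranks}

\begin{proof}[Proof of Theorem~\ref{T.elliott}]
Nuclearity, simplicity and $\cZ$-stability define $G_\delta$ subsets of $\Xi_u$; see \cite[Theorems B and D]{Kania} and \cite{FHL}. A nuclear $A_p$ satisfies the UCT if and only if $p'\in\mathcal K$, by Lemmas~\ref{L.kumjian} and \ref{L.kirchberg}. So both sets in (i) are $G_\delta$. For $z\in2^\N$, the algebra
\begin{equation}\label{E.uhf}
\textstyle\bigotimes_nM_{1+z(n)}(\mathbb C)
\end{equation}
has a code depending continuously on $z$. It is classifiable exactly when $z$ has infinitely many ones, which is a complete $G_\delta$ condition. This proves (i). Part (ii) is Proposition~\ref{P.inverse}, and (iii) follows from (i) and Theorems~\ref{T.inverse} and \ref{T.class}.

By taking complements, it suffices to prove (iv) for $\bP^0_\xi$. Let $\cP\subseteq\cC$ be closed under isomorphism, and let $\cP^*\subseteq\cE$ be the set of presentations of its invariants. By Theorem~\ref{T.class}, $\cP^*=\Lambda^{-1}(\cP)$. This gives one implication.

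Conversely, suppose that $\cP^*$ is $\bP^0_\xi$ in $\cE$. Take a continuous surjection $h\colon2^\N\to\Xi_u$, and let $\Theta$ be given by Lemma~\ref{L.present} for $F=\Ell$. Then $\Theta$ maps $h^{-1}(\cC)$ into $\cE$, and
\[
h^{-1}(\cP)=h^{-1}(\cC)\cap\Theta^{-1}(\cP^*)
\]
is $\bP^0_\xi$ in $h^{-1}(\cC)$. If $\xi=1$, this set equals $K\cap h^{-1}(\cC)$ for a compact $K$, so $\cP=h(K)\cap\cC$ is closed in $\cC$. If $\xi\ge2$, then by (i) the set $h^{-1}(\cP)$ is $\bP^0_\xi$ in $2^\N$. By Saint Raymond's theorem \cite[24.20]{Kec}, a set whose preimage under a continuous surjection of compact metrizable spaces is $\bP^0_\xi$ is itself $\bP^0_\xi$. So $\cP$ is $\bP^0_\xi$.
\end{proof}

\begin{remark}
A presentation can be chosen from a code $y$ by a map of Baire class one: in position $(\alpha,c)$, write $(\alpha,c)$ if $y(\alpha)<c$ and $(\alpha,2)$ otherwise. So on codes, too, the Elliott invariant has an inverse of Baire class one. Part (iv), however, needs presentations. The condition $K_1=0$ is closed on codes of invariants, whereas the codes of $\mathcal O_2$ are dense in $\cC$ by Kirchberg's embedding theorem.
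\end{remark}

\section{Other invariants}\label{S.other}

\subsection{The radius of comparison}
Let $A$ be unital and let $e=[1]\in\Cu(A)$. For $m,n\ge1$, say that $A$ satisfies $R(m,n)$ if $(n+1)a+me\le nb$ implies $a\le b$ for all $a,b\in\Cu(A)$. We use the algebraic definition of the radius of comparison from \cite{BRTTW}: $\rc(A)\le c$ if and only if $A$ satisfies $R(m,n)$ whenever $m/n>c$.

\begin{prop}\label{P.rc}
For each $c\ge0$, the set $\{p\in\Xi_u:\rc(A_p)\le c\}$ is a complete $G_\delta$ set. The map $p\mapsto\rc(A_p)$ is not of Baire class one.
\end{prop}

\begin{proof}
We use the notation of \S\ref{ss.cu} with $F=\Cu$. We claim that $A_p$ satisfies $R(m,n)$ if and only if, for every condition $s$ and all $x',x,y\in D_s$ with $x'\ll x$ and $(n+1)x+me\le ny$,
\begin{equation}\label{E.rc}
p\in U_s\ \Rightarrow\ (\exists t\supseteq s)(p\in U_t\text{ and }x'_t\le y_t).
\end{equation}
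Each instance of \eqref{E.rc} defines the union of a closed set and an open set, so the claim gives the $G_\delta$ bound.

Necessity follows from (L2). For sufficiency, let $(n+1)a+me\le nb$ in $\Cu(A_p)$, and let $a'\ll a$. Choose $u'\prec_pu\prec_pu''$ in the round ideal of $a$ with $a'\le u'(p)$. Since $e\ll e$, we have $(n+1)u''(p)+me\ll nb$. So $(n+1)u''(p)+me\le nw(p)$ for some $w$ in the round ideal of $b$. By (L2), $(n+1)u_s+me\le nw_s$ for large $s\in S_p$. Applying \eqref{E.rc} to $u'_s,u_s,w_s$ gives $a'\le u'(p)\le w(p)\le b$. Hence $a\le b$.

For the lower bound, let $X=[0,1]^\N\times2^\N$. Each of $X$ and $2^\N$ maps continuously onto the other, so there is a unital embedding $\psi\colon C(X)\to C(X)$ that factors through $C(2^\N)$. For $z\in2^\N$, let $A_z$ be the limit of copies of $C(X)$ with connecting maps $\psi^{z(n)}$. As in the proof of Proposition~\ref{P.inverse}, it has a code depending continuously on $z$. If $z$ has infinitely many ones, then $A_z$ is AF and $\rc(A_z)=0$. Otherwise $A_z\cong C(X)$, and $\rc(A_z)=\infty$ because $X$ contains cubes of every dimension \cite{EN}. The set of $z$ with infinitely many ones is a complete $G_\delta$ set, and in particular is not $F_\sigma$.
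\end{proof}

\subsection{The theory of a \Cs algebra}
As in \cite{FTT13}, the theory $\Th(A)$ is the sequence of values in $A$ of a fixed countable dense set of sentences. Our lower bound uses the Ershov--Tarski derivative of Boolean algebras. The complexity of the resulting invariants of Boolean algebras is analysed in \cite{CMS}; a short direct argument suffices here.

\begin{prop}\label{P.theory}
The map $p\mapsto\Th(A_p)$ on $\Xi_u$ is of Baire class $\omega$, and of no finite Baire class.
\end{prop}

\begin{proof}
A quantifier over the ball of radius $K$ can be restricted to the elements $Kf/\max(K,p(f))$, $f\in\fA$. At such elements, quantifier-free formulas are continuous in $p$. A countable supremum or infimum raises the Baire class by at most one. So each sentence has finite Baire class, and the upper bound follows.

For a compact metrizable zero-dimensional space $X$, let $\partial X$ be the boundary of the closure of the set of isolated points. This operation is local. A clopen set misses $\partial X$ exactly when it is the join of an atomic and an atomless element of the clopen algebra. Hence $\partial^nX\ne\emptyset$ is a first-order property of the Boolean algebra of projections of $C(X)$. One can quantify over projections in the logic of \Cs algebras \cite[\S3.2]{FHL}. So there is an open set $O_n$ of theories such that $\Th(C(X))\in O_n$ if and only if $\partial^nX\ne\emptyset$.

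Every nonempty space $K$ of this kind is homeomorphic to some $\partial K'$. To see this, add to $K\times2^\N$ a sequence of isolated points accumulating exactly on $K\times\{0\}$. In particular, for each $n$ there is a space $Z_n$ such that $\partial^nZ_n$ is a Cantor set.

Let $\mathcal B_n$ be the family of sets $\{z\in2^\N:\partial^nX_z\ne\emptyset\}$, where $C(X_z)$ has a code depending continuously on $z$ and each $\partial^nX_z$ has at most one point. The family $\mathcal B_1$ contains the clopen sets. Let $P_k\in\mathcal B_n$, $k\in\N$, be witnessed by spaces $X_{k,z}$. Let $X_z$ be the one-point compactification of $\bigsqcup_k(X_{k,z}\sqcup Z_n)$. The generators and units of the summands give a code for $C(X_z)$. It is continuous in $z$, because a polynomial involves only finitely many summands.

Now $\partial^nX_z$ is the one-point compactification of $\bigsqcup_k(\partial^nX_{k,z}\sqcup2^\N)$. So $\partial^{n+1}X_z$ consists of the point at infinity if $z\in P_k$ for infinitely many $k$, and it is empty otherwise. Thus $\limsup_kP_k\in\mathcal B_{n+1}$. Applying this to monotone sequences, we find by induction that $\mathcal B_{n+1}$ contains all $\bS^0_n$ and $\bP^0_n$ sets. The preimages of the open sets $O_n$ therefore have unbounded finite Borel rank.
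\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.exact}]
The upper bound in (i) is Theorem~\ref{T.main}. Multiplying all generators by $t\in[0,1]$ joins every point of $\Xi_u$ to one fixed code of $\mathbb C$, so $\Xi_u$ is connected. Codes of Cuntz semigroups, and the $K_1$-parts of codes of Elliott invariants, lie in totally disconnected spaces. Since neither $\Cu$ nor $K_1$ is constant, neither invariant has a continuous computation.

A function into $[0,\infty]$ whose sets $\{{}\le c\}$ are $G_\delta$ is of Baire class two. So (ii) follows from Proposition~\ref{P.rc}. For the three ranks in (iii), these sets are complete $G_\delta$ sets by \cite[Theorem B]{Kania}. The $\cZ$-stable algebras form a $G_\delta$ set by \cite[Theorem D]{Kania}, and the family \eqref{E.uhf} shows that this set is not $F_\sigma$. Finally, (iv) is Proposition~\ref{P.theory}.
\end{proof}

\end{document}
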